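\documentclass[a4paper,abstract=true,headings=normal,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\CA}{\mathcal A}
\newcommand{\FO}{\textsf{\upshape FO}}
\newcommand{\FOp}{\FO^+}
\newcommand{\Loc}{\textsf{\upshape locFO}^+}
\newcommand{\far}{\textsf{\upshape far}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A Short Proof of the Rank-Preserving Gaifman Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
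\maketitle

\begin{abstract}
We give a short proof of the rank-preserving Gaifman normal form theorem
of Grohe and Schweikardt, with the original bounds on rank, width, and
radius. It consists of an explicit formula that detects witnesses far
from the free variables, and of a single induction that rewrites the
input. The same induction yields the refined normal form used for
counting and enumeration. The proof needs no games, no types, no
clustering of the free variables, and no separate Feferman--Vaught
lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gaifman's Theorem \cite{Gaifman82} reduces first-order logic to local
reasoning. It rewrites any formula as a Boolean combination of local
formulas and \emph{basic local sentences}
\begin{equation}\label{eq:bl}
  \exists y_1\cdots\exists y_m\Big(\bigwedge_{1\le i<j\le m}
  \dist(y_i,y_j)>2t\ \wedge\bigwedge_{1\le i\le m}\lambda(y_i)\Big),
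\end{equation}
where $\lambda(y)$ is $t$-local. The rewriting may raise the quantifier
rank, which is an obstacle for algorithms that apply it recursively. For
this reason Grohe, Kreutzer, and Siebertz \cite{GKS17} added distance
atoms to the logic and proved a locality theorem that preserves a
suitable rank. Grohe and Schweikardt \cite{GS26} recently achieved this
with Gaifman's own normal form. Their central result is
\cite[Theorem~6.3]{GS26}; it has a refinement for counting and
enumeration (Theorem~7.1 there) and a formulation with a single rank
parameter (Theorem~8.2 there).

We know of three proofs of theorems of this kind. The one in
\cite{GS26} introduces types and a new Ehrenfeucht--Fra\"{\i}ss\'e game,
builds a winning strategy with the help of a pigeonhole argument over
radii, and obtains an algorithm from the completeness theorem. Dreier
and Toru\'nczyk \cite{DT26} independently proved a closely related
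theorem by syntactic rewriting. They first establish a separation lemma
in the style of Feferman and Vaught \cite{FV59}. They then cluster the
free variables by a Vitali-type covering lemma and count clusters. Their
sentences are more flexible than \eqref{eq:bl}, but with $k$ free
variables a quantifier costs a factor of about $9^k$ in the radius,
against $4k+2$ in \cite{GS26}. Finally, van Bergerem, Grohe, Lenz, and
Schweikardt \cite{BGLS26} supersede \cite{GS26} by a theorem for a
larger logic on weighted structures. They describe their proof as
resting on a Feferman--Vaught decomposition and a combinatorial core.
(Our comparison with \cite{BGLS26} relies on this description, not on
the details of that core.)

We prove all three theorems of \cite{GS26} named above, with unchanged
parameters and from first principles. Two observations shorten the
argument.

The first concerns the one real difficulty, which is to detect whether a
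locally definable set $C$ has an element far from a tuple $\vec a$. We
ask for $m$ elements of $C$ that are far apart, where \emph{the required
distance decreases with $m$}, and we look at the largest $m$ for which
they exist. If $C$ stays close to $\vec a$, then $m$ entries of $\vec a$
account for these elements. If $C$ has a far element, they cannot, since
that element would extend the set to size $m+1$. This one extremal
choice replaces both the pigeonhole argument and the clustering.

The second is that it is easier to prove more. We partition the free
variables into blocks that are assumed to be far apart, and we require
each local formula to mention only one block. The induction hypothesis
then supplies the decomposition that is otherwise a lemma of its own. A
single block gives the normal form, and several blocks give its
refinement.

Much of the setting is inherited. Splitting a quantifier into a near and
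a far part and counting scattered elements go back to Gaifman
\cite{Gaifman82}, and shrinking radii appear in the games of Keisler and
Lotfallah \cite{KL04}. Our first observation distils the treatment of
far moves in \cite{GKS17} and \cite[Lemma~6.1]{GS26}, where scattered
sets are also moved back and forth between $C$ and $\vec a$. The blocks
are a syntactic counterpart of the components tracked by the strategy in
\cite{GS26}, and our treatment of guarded quantifiers is the usual
Feferman--Vaught step, as in \cite{DT26}.

The paper is organised as follows. Sections~\ref{sec:prel}
and~\ref{sec:fragments} recall the definitions of \cite{GS26}.
Section~\ref{sec:far} constructs the formula for far witnesses.
Section~\ref{sec:main} carries out the induction and proves the normal
form (Theorem~\ref{thm:main}). Section~\ref{sec:cons} reads off the
refined and the rank-preserving version (Theorems~\ref{thm:refined}
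and~\ref{thm:rank}), and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

We write $[k]\coloneqq\{1,\ldots,k\}$. Fix a finite relational
vocabulary, possibly with $0$-ary symbols. Structures may be finite or
infinite. Two distinct elements of a structure $\CA$ are adjacent in its
\emph{Gaifman graph} if they occur together in a tuple of some relation,
and $\dist(a,b)\in\Nat\cup\{\infty\}$ is the distance in this graph. For
a tuple $\vec a$, the set $N_r(\vec a)$ consists of the elements at
distance at most $r$ from some entry of $\vec a$; it is empty if
$\vec a$ is. A set is \emph{$d$-scattered} if its elements have pairwise
distance greater than $d$. By $\CA[X]$ we denote the substructure
induced on $X$.

The logic $\FOp$ is first-order logic with additional \emph{distance
atoms} $\dist(x,y)\le d$ for $d\in\Nat$, whose negations we write as
$\dist(x,y)>d$. Universal quantifiers are abbreviations. Boolean
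combinations include the empty conjunction \textsf{true} and the empty
disjunction \textsf{false}. The notation $\phi(\vec x)$ means that
$\vec x$ is a tuple of distinct variables containing $\free(\phi)$.

A formula $\phi(\vec x)$, with $\vec x$ non-empty, is \emph{$r$-local} if
$\CA\models\phi[\vec a]\iff\CA[N_r(\vec a)]\models\phi[\vec a]$ for all
$\CA$ and $\vec a$. The basic local sentence \eqref{eq:bl} has
\emph{width} $m\ge1$, \emph{radius} $t$, and \emph{inner formula}
$\lambda$. A formula is in \emph{Gaifman normal form} if it is a Boolean
combination of local formulas and basic local sentences.

\section{The Fragments $\FOp[p,q]$ and $\Loc[p,q]$}\label{sec:fragments}

Fix any computable function $\delta\colon\Nat^2\to\Nat$ with
\begin{equation}\label{eq:delta}
  \delta(0,q)\ge1\qquad\text{and}\qquad
  \delta(p,q)\ge\big(4(q-p)+2\big)\cdot\delta(p-1,q)
  \quad\text{for }1\le p\le q,
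\end{equation}
for example $\delta(p,q)=(4q)^p$. (A third condition in \cite{GS26}, on
monotonicity in $q$, will not be needed.) The parameter $q$ never
changes during a proof, so we abbreviate $r_p\coloneqq\delta(p,q)$. Note
that $r_p\ge2r_{p-1}$.

\begin{definition}\label{def:frag}
Let $0\le p\le q$. The set $\FOp[p,q]$ consists of the formulas with at
most $q-p$ free variables that are Boolean combinations of formulas of
the following kinds:
\begin{enumerate}[label=(\arabic*)]
\item distance atoms $\dist(x,y)\le d$ with $d\le r_p$ and, if $p=0$,
  atomic $\FO$ formulas;
\item if $p\ge1$, formulas in $\FOp[p-1,q]$;
\item if $p\ge1$, \emph{guarded} formulas
  $\exists y\,(\dist(x,y)\le d\wedge\psi)$, where $x$ and $y$ are distinct
  variables, $d\le r_p-r_{p-1}$, and $\psi\in\FOp[p-1,q]$;
\item if $p\ge1$, formulas $\exists y\,\psi$ with $\psi\in\FOp[p-1,q]$.
\end{enumerate}
The subset $\Loc[p,q]$ is defined in the same way, with $\Loc[p-1,q]$ in
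place of $\FOp[p-1,q]$ and without (4).
\end{definition}

\begin{lemma}\label{lem:local}
Every $\lambda(\vec x)\in\Loc[p,q]$ is $t$-local for all $t\ge r_p$.
\end{lemma}

\begin{proof}
We show by induction on $p$ that $\CA$ and $\CA[X]$ agree on
$\lambda[\vec a]$ whenever $N_{r_p}(\vec a)\subseteq X$. Consider a path
of length at most $r_p$ starting in an entry $a_i$. Each of its edges
comes from a tuple with an entry at distance less than $r_p$ from $a_i$,
and this tuple lies entirely in $X$. Hence distances up to $r_p$ from
$a_i$ are the same in both structures. This settles formulas of kind
(1), and it shows that a guarded quantifier ranges over the same
elements $b$ in both. For these $b$ we have
$N_{r_{p-1}}(\vec a,b)\subseteq N_{r_p}(\vec a)\subseteq X$. So the
induction hypothesis settles kinds (2) and (3).
\end{proof}

A \emph{$(p,q,r,w)$-independence sentence} is a sentence \eqref{eq:bl}
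with $m\le w$ such that, for some $p'\in\Nat$ with $p'\le p$, we have
$\lambda(y)\in\Loc[p',q]$ and $r_{p'}\le t\le r$. For $p=-1$ there are
none. By Lemma~\ref{lem:local}, these are basic local sentences. (The
definition in \cite{GS26} also admits $\lambda\in\Loc[p',q']$ with
$q'<q$, so ours is slightly more restrictive.)

\section{A Formula for Far Witnesses}\label{sec:far}

Let $k,s\in\Nat$, let $\vec x=(x_1,\ldots,x_k)$, and let $\beta(y)$ be a
formula. For $m\in[k+1]$ put $t_m\coloneqq(2(k-m)+3)s$. These radii
descend in steps of $2s$ from $t_1=(2k+1)s$ to $t_{k+1}=s$. Define
\begin{align*}
  \xi_m\ &\coloneqq\ \exists y_1\cdots\exists y_m\Big(
    \bigwedge_{1\le i<j\le m}\dist(y_i,y_j)>2t_m\ \wedge
    \bigwedge_{1\le i\le m}\beta(y_i)\Big),\\
  \nu_m(\vec x)\ &\coloneqq\bigvee_{\substack{I\subseteq[k]\\|I|=m}}\Big(
    \bigwedge_{\substack{i,j\in I\\i<j}}\dist(x_i,x_j)>2t_m-2s\ \wedge\
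    \bigwedge_{i\in I}\exists y\,\big(\dist(x_i,y)\le s\wedge\beta(y)\big)\Big),\\
  \far_\beta(\vec x)\ &\coloneqq\bigvee_{m\in[k+1]}
    \big(\xi_m\wedge\neg\nu_m(\vec x)\big).
\end{align*}
For $k=1$, for instance, $\far_\beta(x_1)$ says that $\beta$ has a
witness but none within distance $s$ of $x_1$, or that it has two
witnesses more than $2s$ apart.

\begin{lemma}\label{lem:far}
Let $\CA$ be a structure, $\vec a\in A^k$, and
$C\coloneqq\{c\in A:\CA\models\beta[c]\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $C\subseteq N_s(\vec a)$, then $\CA\not\models\far_\beta[\vec a]$.
\item If $C\not\subseteq N_{(4k+1)s}(\vec a)$, then
  $\CA\models\far_\beta[\vec a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\xi_m$ holds. For each of its $m$ witnesses, choose an
entry of $\vec a$ within distance $s$. The chosen entries have pairwise
distance greater than $2t_m-2s\ge0$. So their indices are distinct, and
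they witness $\nu_m[\vec a]$. Thus no disjunct of $\far_\beta$ holds.

(b) Let $c\in C\setminus N_{(4k+1)s}(\vec a)$. Then $\xi_1$ holds. Let
$m\in[k+1]$ be largest such that $\xi_m$ holds; we show that
$\nu_m[\vec a]$ fails. Suppose it is witnessed by $I\subseteq[k]$. Then
$m=|I|\le k$. For $i\in I$ pick $c_i\in C$ with $\dist(a_i,c_i)\le s$.
For distinct $i,j\in I$, the triangle inequality gives
\[
  \dist(c_i,c_j)>2t_m-4s=2t_{m+1}\qquad\text{and}\qquad
  \dist(c,c_i)>4ks\ge2t_{m+1},
\]
the latter for every $i\in I$. So $c$ and the $c_i$ witness $\xi_{m+1}$,
contrary to the choice of $m$.
\end{proof}

The lemma leaves a gap between the radii $s$ and $(4k+1)s$. This is
harmless, because a guarded quantifier will find the witnesses in the
gap.

\section{A Normal Form for $\FOp[p,q]$}\label{sec:main}

Let $k+p\le q$, and let $P$ be a partition of the variables
$x_1,\ldots,x_k$ into \emph{blocks} (the empty partition if $k=0$). A
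tuple $\vec a\in A^k$ is \emph{$(P,p)$-separated} if
$\dist(a_i,a_j)>r_p$ whenever $x_i$ and $x_j$ lie in different blocks. A
formula is \emph{$(P,p)$-normal} if it is a Boolean combination of
\begin{itemize}
\item $(p-1,q,r_p/2,k+p)$-independence sentences, and
\item formulas $\lambda(x_1,\ldots,x_k)\in\Loc[p,q]$ whose free
  variables meet at most one block.
\end{itemize}

\begin{lemma}\label{lem:main}
Given $p,q$, a formula $\phi(x_1,\ldots,x_k)\in\FOp[p,q]$ with
$k+p\le q$, and a partition $P$ of $x_1,\ldots,x_k$, one can compute a
$(P,p)$-normal formula $\phi^P$ that agrees with $\phi$ on all
$(P,p)$-separated tuples in all structures.
\end{lemma}

\begin{proof}
We use induction on $p$, for all $k$ and $P$ at once. Normal formulas
are closed under Boolean connectives, so it suffices to treat the four
kinds of formulas in Definition~\ref{def:frag}. Throughout,
$\vec x=(x_1,\ldots,x_k)$, and $\vec a$ is a $(P,p)$-separated tuple in a
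structure $\CA$.

\medskip\noindent\emph{Case 1: $\phi$ is an atom.}
If its variables meet at most one block, let $\phi^P\coloneqq\phi$.
Otherwise let $\phi^P\coloneqq\textsf{false}$. This is correct because
the arguments of a true atom have pairwise distance at most $r_p$; here
we use $r_p\ge1$.

\medskip\noindent\emph{Case 2: $\phi\in\FOp[p-1,q]$.}
The induction hypothesis applies, since $\vec a$ is $(P,p-1)$-separated
and every $(P,p-1)$-normal formula is $(P,p)$-normal.

\medskip
In the two remaining cases, $\phi$ quantifies a variable $y$, which we
may assume is not in $\vec x$, in a formula
$\psi(\vec x,y)\in\FOp[p-1,q]$. Let $B$ be a block of $P$ or the empty
set, and extend $P$ to the partition $P_B$ of $\vec x,y$ in which
$B\cup\{y\}$ is a block. As $(k+1)+(p-1)=k+p$, the induction hypothesis
provides a $(P_B,p-1)$-normal formula $\psi^{P_B}$. Bring this Boolean
combination into disjunctive normal form. In the $j$th disjunct, let
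$\beta_j$ be the conjunction of $y{=}y$ and the literals in which $y$ is
free, and let $\alpha_j$ be the conjunction of the other literals. Then
$\alpha_j(\vec x)$ is $(P,p)$-normal, $\beta_j$ belongs to $\Loc[p-1,q]$
and has its free variables in $B\cup\{y\}$, and
\begin{equation}\label{eq:split}
  \psi\quad\text{agrees with}\quad\bigvee_j(\alpha_j\wedge\beta_j)
  \quad\text{on all $(P_B,p-1)$-separated tuples.}
\end{equation}

\medskip\noindent\emph{Case 3:
$\phi=\exists y\,(\dist(x_i,y)\le d\wedge\psi)$ with $d\le r_p-r_{p-1}$.}
Let $B$ be the block of $x_i$. If $\dist(a_i,b)\le d$, then $b$ has
distance greater than $r_p-d\ge r_{p-1}$ from the entries of $\vec a$ in
the other blocks. So $(\vec a,b)$ is $(P_B,p-1)$-separated, and by
\eqref{eq:split} we can take
\[
  \phi^P\ \coloneqq\ \bigvee_j\Big(\alpha_j\wedge
  \exists y\,\big(\dist(x_i,y)\le d\wedge\beta_j\big)\Big).
\]
The guarded formulas displayed here are in $\Loc[p,q]$ and have their
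free variables in $B$.

\medskip\noindent\emph{Case 4: $\phi=\exists y\,\psi$.}
Let $B\coloneqq\emptyset$, so that $y$ is the only free variable of each
$\beta_j$. Put $s\coloneqq r_{p-1}$ and $d\coloneqq r_p-s$. Since
$k\le q-p$, condition \eqref{eq:delta} gives
\begin{equation}\label{eq:room}
  r_p\ge(4k+2)s\qquad\text{and}\qquad d\ge(4k+1)s.
\end{equation}
For every $b\notin N_s(\vec a)$, the tuple $(\vec a,b)$ is
$(P_B,p-1)$-separated, so \eqref{eq:split} applies to it. We claim that
$\phi$ agrees on $\vec a$ with
\begin{equation}\label{eq:nearfar}
  \bigvee_{i\in[k]}\exists y\,\big(\dist(x_i,y)\le d\wedge\psi\big)
  \ \ \vee\ \ \bigvee_j\big(\alpha_j\wedge\far_{\beta_j}(\vec x)\big).
\end{equation}
Suppose that $\psi[\vec a,b]$ holds. If $b\in N_d(\vec a)$, the first
disjunction holds. Otherwise $b\notin N_{(4k+1)s}(\vec a)$. Then
\eqref{eq:split} yields a $j$ with $\alpha_j[\vec a]$ and $\beta_j[b]$,
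and Lemma~\ref{lem:far}(b) yields $\far_{\beta_j}[\vec a]$. Conversely,
the first disjunction clearly implies $\phi$. If $\alpha_j[\vec a]$ and
$\far_{\beta_j}[\vec a]$ hold, then Lemma~\ref{lem:far}(a) yields a
$b\notin N_s(\vec a)$ with $\beta_j[b]$, and \eqref{eq:split} yields
$\psi[\vec a,b]$. This proves the claim.

It remains to make \eqref{eq:nearfar} normal. The first disjunction is
handled by Case~3, and the $\alpha_j$ are normal already. By
\eqref{eq:room}, each $\far_{\beta_j}$ is a Boolean combination of
\begin{itemize}
\item sentences $\xi_m$ with inner formula $\beta_j\in\Loc[p-1,q]$,
  width $m\le k+1\le k+p$, and radius $t_m$, where
  $r_{p-1}\le t_m\le(2k+1)s\le r_p/2$;
\item formulas $\exists y\,(\dist(x_i,y)\le s\wedge\beta_j)$, which have
  one free variable and are in $\Loc[p,q]$ because $s\le d$;
\item distance atoms with bounds $2t_m-2s\le4ks\le r_p$.
\end{itemize}
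The first two sorts are $(P,p)$-normal, and the third is handled by
Case~1.

All four cases are explicit rewriting rules, so $\phi^P$ is computable.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.3]{GS26}}]\label{thm:main}
Let $p\le q$, $\phi\in\FOp[p,q]$, $k\coloneqq|\free(\phi)|$, and
$r\coloneqq\delta(p,q)$. Then $\phi$ is equivalent to a Boolean
combination $\phi'$ of formulas in $\Loc[p,q]$ and
$(p-1,q,r/2,k+p)$-independence sentences, with
$\free(\phi')=\free(\phi)$. Such a $\phi'$ can be computed from $p$, $q$,
and $\phi$.
\end{theorem}

\begin{proof}
Let $\free(\phi)=\{x_1,\ldots,x_k\}$, and apply Lemma~\ref{lem:main} to
the partition $P$ with at most one block. Every tuple is
$(P,p)$-separated, so
$\phi'\coloneqq\phi^P\wedge\bigwedge_{i\in[k]}x_i{=}x_i$ is as required.
\end{proof}

\section{The Refined and the Rank-Preserving Normal Form}\label{sec:cons}

For $\vec a\in A^k$, let $G^\CA_{\vec a,r}$ be the graph on $[k]$ that
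joins distinct $i,j$ if $\dist(a_i,a_j)\le r$. For $I\subseteq[k]$, let
$\vec a_I$ and $\vec x_I$ be the subtuples with indices in $I$.

\begin{theorem}[{\cite[Theorem~7.1]{GS26}}]\label{thm:refined}
Let $\phi(x_1,\ldots,x_k)\in\FOp[p,q]$ with $k=|\free(\phi)|\ge1$, and let
$r\coloneqq\delta(p,q)$. For every graph $G$ on $[k]$ one can compute a
number $m_G$ and, for each $i\in[m_G]$,
\begin{itemize}
\item a Boolean combination $\xi^i_G$ of
  $(p-1,q,r/2,k+p)$-independence sentences, and
\item an $r$-local formula $\psi^i_{G,I}(\vec x_I)\in\Loc[p,q]$ for each
  connected component $I$ of $G$,
\end{itemize}
with the following property. Whenever $G^\CA_{\vec a,r}=G$, at most one
$i\in[m_G]$ satisfies
$\CA\models\xi^i_G\wedge\bigwedge_I\psi^i_{G,I}[\vec a_I]$, and there is
such an $i$ if and only if $\CA\models\phi[\vec a]$.
\end{theorem}

\begin{proof}
Let $P$ be the partition given by the components of $G$. If
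$G^\CA_{\vec a,r}=G$, then $\vec a$ is $(P,p)$-separated, so $\phi$ and
$\phi^P$ agree on $\vec a$. List the $m_G$ assignments of truth values
to the constituents of $\phi^P$ that make this Boolean combination true.
They describe mutually exclusive conjunctions of literals. In the $i$th
conjunction, collect the independence sentences and their negations in
$\xi^i_G$, and the local literals belonging to component $I$ in
$\psi^i_{G,I}$. Local literals without free variables may go to any
component. Lemma~\ref{lem:local} gives $r$-locality.
\end{proof}

The \emph{rank} $\rk(\phi)$ of an $\FOp$ formula is the least $q$ such
that $\phi\in\FOp[p,q]$ for some $p\le q$. It exists, since
$\delta(p,q)\ge2^p$ and hence $\phi\in\FOp[p,q]$ as soon as $p$ and $q-p$
are large enough. It is computable, since membership in $\FOp[p,q]$ is
decidable.

For a formula in Gaifman normal form, the \emph{outer rank} is the
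largest rank of its local formulas. The \emph{inner rank} and the
\emph{width} are the largest rank of an inner formula and the largest
width among its basic local sentences. The \emph{radius} is the least
$r\in\Nat$ such that its local formulas are $r$-local and its basic
local sentences have radius at most $r$.

\begin{theorem}[{\cite[Theorem~8.2]{GS26}}]\label{thm:rank}
Given an $\FOp$ formula $\phi$ of rank $\varrho$ with $k$ free variables,
one can compute an equivalent formula $\phi'$ in Gaifman normal form,
with $\free(\phi')=\free(\phi)$, whose outer rank, inner rank, and width
are at most $\varrho$ and whose radius is at most
$\min\{\delta(\varrho-k,\varrho),\,\delta(\varrho,\varrho)/2\}$.
\end{theorem}

\begin{proof}
Put $q\coloneqq\varrho$ and $p\coloneqq\varrho-k$. We have
$\phi\in\FOp[p',q]$ for some $p'$, and $p'\le p$ because $\phi$ has $k$
free variables. By Definition~\ref{def:frag}(2), $\phi\in\FOp[p,q]$. Take
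$\phi'$ from Theorem~\ref{thm:main}. Its local and inner formulas have
rank at most $q=\varrho$. Its basic local sentences have width at most
$k+p=\varrho$ and radius at most $r_p/2\le\min\{r_p,r_q/2\}$.

If $k\ge1$, its local formulas are $r_p$-local by Lemma~\ref{lem:local},
and $r_p\le r_q/2$ because $p<q$. If $k=0$, they are sentences in
$\Loc[p,q]$. Distance atoms and guarded formulas have free variables, so
these sentences are Boolean combinations of $0$-ary atoms, and thus
$0$-local.
\end{proof}

\section{Conclusions}\label{sec:concl}

The rank-preserving normal form follows from four rewriting rules, of
which only the last needs a combinatorial argument. This argument also
accounts for the factor $4k+2$ in the growth of the radii: each of $k$
possible extensions of a scattered set costs $4s$, and the final set must
still be $2s$-scattered.

Lemma~\ref{lem:far} adapts to the more flexible sentences of \cite{DT26},
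which count the elements of one prescribed inclusion-maximal scattered
set. Put $t_{k+1}\coloneqq s$ and $t_m\coloneqq2t_{m+1}+2s$, so that
$t_1=(3\cdot2^k-2)s$, and let $\xi_m$ say that a prescribed
inclusion-maximal $2t_m$-scattered subset of $C$ has at least $m$
elements. Part (a) is unchanged, and part (b) holds with $2t_1$ in place
of $(4k+1)s$. Indeed, the $m+1$ elements found in its proof now have
pairwise distance greater than $4t_{m+1}$. Each is within $2t_{m+1}$ of a
member of the set prescribed for $\xi_{m+1}$, and these members are
therefore distinct.

We have not considered the weighted logic of \cite{BGLS26}. It would be
interesting to see whether its aggregation quantifiers fit into the same
induction.

\begin{thebibliography}{9}

\bibitem{BGLS26}
S.~van Bergerem, M.~Grohe, C.~Lenz, and N.~Schweikardt.
A rank-preserving Gaifman normal form for first-order logic on weighted
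structures. arXiv:2609.37337, 2026.

\bibitem{DT26}
J.~Dreier and S.~Toru\'nczyk.
A rank-preserving locality theorem. arXiv:2606.23180, 2026.

\bibitem{FV59}
S.~Feferman and R.~L.~Vaught.
The first order properties of products of algebraic systems.
\emph{Fundamenta Mathematicae} 47:57--103, 1959.

\bibitem{Gaifman82}
H.~Gaifman.
On local and non-local properties.
In \emph{Proceedings of the Herbrand Symposium, Logic Colloquium '81},
pages 105--135. North-Holland, 1982.

\bibitem{GKS17}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{Journal of the ACM} 64(3):17:1--17:32, 2017.

\bibitem{GS26}
M.~Grohe and N.~Schweikardt.
A rank-preserving Gaifman normal form. arXiv:2606.11993, 2026.

\bibitem{KL04}
H.~J.~Keisler and W.~B.~Lotfallah.
Shrinking games and local formulas.
\emph{Annals of Pure and Applied Logic} 128:215--225, 2004.

\end{thebibliography}
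\end{document}
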